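\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\bsi}{\overline{\sigma}}
\newcommand{\bta}{\overline{\tau}}
\newcommand{\lam}{\boldsymbol{\lambda}}
\newcommand{\mum}{\boldsymbol{\mu}}
\newcommand{\alm}{\boldsymbol{\alpha}}
\newcommand{\gam}{\boldsymbol{\gamma}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathsf{F}}

\newtheorem*{theo-intro}{Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Example}{Example}

\title{A Short Proof of the Fusion Formula\\ for Cyclotomic Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fusion formula of Ogievetsky and Poulain d'Andecy for the primitive
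idempotents of cyclotomic Hecke algebras is given a short proof. The
normalizing coefficient comes from a single telescoping product, taken along
the rows in the upper part of a Young diagram and along the columns in the
lower part. From representation theory, only the facts which define the
idempotents are used.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 20C08; 05E10
\end{abstract}

\section{Introduction}

This article concerns the fusion procedure for the cyclotomic Hecke algebra
$H(m,1,n)$, that is, the construction of its primitive idempotents as values
of one rational function. The procedure by consecutive evaluations was found
by Molev \cite{Mo} for the symmetric group and extended to the Hecke algebra of
type~A by Isaev, Molev and Os'kin \cite{IMO}. For $H(m,1,n)$, Ogievetsky and
Poulain d'Andecy \cite{OP} obtained the following result, of which we give a
simpler proof.

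\begin{theo-intro}
Let $\cT$ be a standard $m$-tableau of size $n$ and shape $\lam$, with quantum
contents $c_1,\dots,c_n$. The primitive idempotent of $H(m,1,n)$ attached to
$\cT$ is
\[
E_{\cT}=\F_{\lam}\,\Phi(u_1,\dots,u_n)\big|_{u_1=c_1}\big|_{u_2=c_2}\cdots
\big|_{u_n=c_n}.
\]
\end{theo-intro}

The function $\Phi$ is a product of Baxterized generators and inverse
generators, and the number $\F_{\lam}$ is given by a product over generalized
hook lengths. Both are defined below.

The longest part of the proof in \cite{OP} is the identification of
$\F_{\lam}$. One has to compare a product over all nodes of an $m$-partition
$\mum$ with the ratio $\F_{\mum}/\F_{\lam}$, where $\lam$ has one more node. In
\cite{OP} both are converted into a third expression, a product over addable
and removable nodes. The first conversion is an induction with four cases
\cite[Lemma~4]{OP}. The second groups equal rows into blocks and multiplies out
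the contributions of three regions \cite[Lemma~5]{OP}. It does not cover the
diagram which receives the new node, and for that diagram
\cite[Lemma~3.2]{IMO} is quoted. Zhao and Li \cite{ZL} take the same route for
the degenerate algebras, and the recent treatment of type~A in
\cite[Section~2]{JKLMZ} also quotes \cite[Lemma~3.2]{IMO}.

We show that the third expression is unnecessary. Suppose that the new node
lies in row $x$. Cut each of the $m$ diagrams just above its row $x$, and
multiply along rows above the cut and along columns below it. Every row and
every column telescopes, and leaves the factor of $\F_{\mum}/\F_{\lam}$ that
belongs to one changed hook length. The argument is the same for all $m$
diagrams, so the case $m=1$ is proved along with the others. The closest
earlier calculation known to us is that of Chlouveraki and Jacon
\cite[Lemma~2.2 and Section~3]{CJ}, who exchange a product over rows for a
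product over columns in order to rewrite a known formula for the Schur
elements. Identities of the same kind occur as recursions for Nekrasov factors,
see \cite[Appendix~C]{BFMZZ}. None of these results is used here.

The algebraic step, Proposition~\ref{prop-alg}, rests on the calculation of
\cite{Mo}, \cite[Lemma~3.1]{IMO} and \cite[Proposition~2]{OP}. We rearrange it
so that it applies to eigenvectors of the Jucys--Murphy elements and involves
no resolvent. The theorem can then be checked on a basis of a faithful module,
without the branching rule, the idempotents of the subalgebras $H(m,1,k)$ or
the recursive formula for $E_{\cT}$.

\section{Definitions}\label{sec-def}

\subsection{The algebra and its Baxterized elements}

Fix integers $m,n\geq1$ and non-zero complex numbers $q,v_1,\dots,v_m$, and put
$P(u):=(u-v_1)\cdots(u-v_m)$. The $\C$-algebra $H(m,1,n)$ has generators
$\tau,\sigma_1,\dots,\sigma_{n-1}$ and relations
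\begin{gather*}
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1),\qquad
\sigma_i^2=(q-q^{-1})\sigma_i+1,\\
\tau\sigma_1\tau\sigma_1=\sigma_1\tau\sigma_1\tau,\qquad
\tau\sigma_i=\sigma_i\tau\quad(i>1),\qquad P(\tau)=0.
\end{gather*}
Throughout, the parameters satisfy
\begin{equation}\label{param}
q^{2N}\neq1\quad(1\leq N\leq n),\qquad\qquad
q^{2N}v_i\neq v_j\quad(i\neq j,\ |N|<n).
\end{equation}
These are the restrictions of \cite{OP}, with the tacit condition $q^2\neq1$
made explicit. The formula is false without it, see Section~\ref{sec-lim}.

The Baxterized elements are
\[
\bsi_i(u,u'):=\sigma_i+(q-q^{-1})\frac{u'}{u-u'}
=\frac{u\sigma_i-u'\sigma_i^{-1}}{u-u'},\qquad\qquad
\bta(u):=\frac{P(u)}{u-\tau}.
\]
Since $P(\tau)=0$, the function $\bta$ is a polynomial in $u$. Since
$\sigma_i^2+\sigma_i^{-2}=q^2+q^{-2}$, we have
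\begin{equation}\label{unit}
\bsi_i(u,u')\,\bsi_i(u',u)=g(u,u'),\qquad\text{where}\quad
g(u,u'):=\frac{(u-q^2u')(u-q^{-2}u')}{(u-u')^2}.
\end{equation}

\subsection{Multi-tableaux and generalized hook lengths}

For a partition $\nu$, we write $\nu_a$ for the length of row $a$ and $\nu'_b$
for the length of column $b$ of its diagram; these lengths may be zero. An
$m$-partition $\lam=(\lambda^{(1)},\dots,\lambda^{(m)})$ is regarded as the set
of its nodes $\alm=(a,b,i)$, where $1\leq b\leq\lambda^{(i)}_a$. Its size is
the number of nodes. The classical and quantum contents of $\alm=(a,b,i)$ are
\[
\cc(\alm):=b-a,\qquad c(\alm):=v_iq^{2(b-a)}.
\]
A standard $m$-tableau $\cT$ of shape $\lam$ numbers the nodes of $\lam$ by
$1,2,\dots$ so that, for every $k$, the first $k$ nodes form an $m$-partition.
The quantum content of the $k$-th node is denoted by $c(\cT|k)$.

A node outside $\mum$ is addable if together with $\mum$ it forms an
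$m$-partition. We shall need the following standard fact:
\begin{equation}\label{sep}
\text{if $\mum$ has size less than $n$, its addable nodes have distinct
quantum contents.}
\end{equation}
Indeed, the addable nodes of a partition $\nu$ have distinct classical
contents, all between $-\nu'_1$ and $\nu_1$. So the classical contents of two
addable nodes of $\mum$ differ by at least $1$ and at most $n$ if the nodes are
in the same diagram, and by less than $n$ otherwise. Now apply \eqref{param}.

The generalized hook lengths of a node $\alm=(a,b,i)$ of $\lam$ are
\begin{equation}\label{hook}
h^{(j)}_{\lam}(\alm):=\lambda^{(j)}_a+\lambda^{(i)\prime}_b-a-b+1,
\qquad j=1,\dots,m.
\end{equation}
For $j=i$ this is the ordinary hook length. Put
\[
B_{ij}(h):=v_iq^{-h}-v_jq^{h},\qquad
[h]_q:=\frac{q^h-q^{-h}}{q-q^{-1}}=\frac{B_{ii}(h)}{B_{ii}(1)} .
\]
The coefficient $\F_{\lam}$ of \cite{OP} is defined by
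\begin{equation}\label{def-F}
\F_{\lam}^{-1}:=\prod_{\alm=(a,b,i)\in\lam}\Bigl(
q^{-\cc(\alm)}\bigl[h^{(i)}_{\lam}(\alm)\bigr]_q
\prod_{j\neq i}q^{\cc(\alm)}B_{ij}\bigl(h^{(j)}_{\lam}(\alm)\bigr)\Bigr).
\end{equation}
If $\lam$ has size at most $n$, then $1\leq h^{(i)}_{\lam}(\alm)\leq n$, and
$|h^{(j)}_{\lam}(\alm)|<n$ for $j\neq i$. Hence, by \eqref{param}, no factor
in \eqref{def-F} vanishes.

\section{Jucys--Murphy elements and the idempotents $E_{\cT}$}

The Jucys--Murphy elements are $J_1:=\tau$ and $J_{k+1}:=\sigma_kJ_k\sigma_k$.
As $J_i$ is a word in $\tau,\sigma_1,\dots,\sigma_{i-1}$, it commutes with
$\sigma_k$ whenever $i<k$.

We use the following result of Ariki and Koike \cite{AK} and Ariki \cite{A}.
Under the conditions \eqref{param}, the algebra $H(m,1,n)$ is semisimple. Its
irreducible modules $V_{\lam}$ are labelled by the $m$-partitions of size $n$,
and $V_{\lam}$ has a basis $\{e_{\cS}\}$, indexed by the standard $m$-tableaux
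of shape $\lam$, such that
\begin{equation}\label{JM}
J_k\,e_{\cS}=c(\cS|k)\,e_{\cS},\qquad k=1,\dots,n.
\end{equation}
In particular, the module $V:=\bigoplus_{\lam}V_{\lam}$ is faithful. By
definition, $E_{\cT}$ is the element of $H(m,1,n)$ which fixes $e_{\cT}$ and
annihilates all other basis vectors of $V$.

\section{Proof of the fusion formula}

Following \cite{OP}, set $\phi_1(u):=\bta(u)$ and, for $1\leq k<n$,
\begin{equation}\label{def-phi}
\phi_{k+1}(u_1,\dots,u_k,u):=
\bsi_k(u,u_k)\,\phi_k(u_1,\dots,u_{k-1},u)\,\sigma_k^{-1}.
\end{equation}
The fusion function is
\[
\Phi(u_1,\dots,u_n):=\phi_n(u_1,\dots,u_n)\cdots\phi_2(u_1,u_2)\,\phi_1(u_1).
\]

\begin{Theorem}[{\cite[Theorem 1]{OP}}]\label{thm}
Let $\cT$ be a standard $m$-tableau of size $n$ and shape $\lam$, and put
$c_k:=c(\cT|k)$. Each of the consecutive evaluations below is well defined, and
\[
E_{\cT}=\F_{\lam}\,\Phi(u_1,\dots,u_n)\big|_{u_1=c_1}\big|_{u_2=c_2}\cdots
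\big|_{u_n=c_n}.
\]
\end{Theorem}

The theorem will follow from two propositions. The first shows that a factor
of $\Phi$ acts on a suitable eigenvector by a scalar function, and the second
evaluates this function.

\begin{Proposition}\label{prop-alg}
Let $0\leq k<n$ and $c_1,\dots,c_k\in\C$. If $w\in\C(u)\otimes V$ satisfies
$J_iw=c_iw$ for $i=1,\dots,k$, then
\[
\phi_{k+1}(c_1,\dots,c_k,u)\,(u-J_{k+1})\,w=P(u)\prod_{i=1}^kg(u,c_i)\;w .
\]
\end{Proposition}

\begin{proof}
For $k=0$ this is the definition of $\bta$. Let $k\geq1$ and
$w':=\bsi_k(c_k,u)w$. From $J_kw=c_kw$ we get
\[
(u-J_k)w'=(u-J_k)\sigma_kw-(q-q^{-1})uw=(u\sigma_k^{-1}-J_k\sigma_k)w
=\sigma_k^{-1}(u-J_{k+1})w .
\]
By \eqref{def-phi}, the left-hand side of the assertion is therefore
\[
\bsi_k(u,c_k)\,\phi_k(c_1,\dots,c_{k-1},u)\,(u-J_k)\,w' .
\]
For $i<k$ we have $J_iw'=c_iw'$, because $J_i$ commutes with $\sigma_k$. By
induction, the last expression equals
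$P(u)\prod_{i<k}g(u,c_i)\cdot\bsi_k(u,c_k)w'$, and $\bsi_k(u,c_k)w'=g(u,c_k)w$
by \eqref{unit}.
\end{proof}

For an $m$-partition $\mum$, put
\[
G_{\mum}(u):=P(u)\prod_{\alm\in\mum}g\bigl(u,c(\alm)\bigr).
\]

\begin{Proposition}\label{prop-hook}
Let $\lam$ be an $m$-partition of size at most $n$, obtained by adding a node
$\gam$ to an $m$-partition $\mum$. Then $G_{\mum}(u)/(u-c(\gam))$ is regular at
$u=c(\gam)$, with value $\F_{\mum}/\F_{\lam}$.
\end{Proposition}

The proof uses the following telescoping identity.

\begin{Lemma}\label{lem-cut}
Let $f$ be a function from $\mathbb{Z}$ to the non-zero elements of a field.
For every partition $\nu$ and every integer $x\geq1$,
\begin{multline}\label{cut}
f(0)\prod_{(a,b)\in\nu}\frac{f(b-a+1)\,f(b-a-1)}{f(b-a)^2}\\
=f(\nu_x-x+1)\;\prod_{a=1}^{x-1}\frac{f(\nu_a-a+1)}{f(\nu_a-a)}\;
\prod_{b=1}^{\nu_x}\frac{f(b-\nu'_b-1)}{f(b-\nu'_b)} .
\end{multline}
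\end{Lemma}

\begin{proof}
With $r(t):=f(t+1)/f(t)$, the factor of the node $(a,b)$ is
$r(b-a)/r(b-a-1)$. Multiply the factors with $a<x$ along rows and those with
$a\geq x$ along columns, as shown here for $\nu=(5,4,3,2)$ and $x=3$:
\[
\begin{array}{ccccc}
\rightarrow&\rightarrow&\rightarrow&\rightarrow&\rightarrow\\
\rightarrow&\rightarrow&\rightarrow&\rightarrow&\\ \hline
\downarrow&\downarrow&\downarrow&&\\
\downarrow&\downarrow&&&
\end{array}
\]
Each row and each column telescopes, so the left-hand side of \eqref{cut} is
\[
f(0)\;\prod_{a=1}^{x-1}\frac{r(\nu_a-a)}{r(-a)}\;
\prod_{b=1}^{\nu_x}\frac{r(b-x)}{r(b-\nu'_b-1)} .
\]
Finally, $f(0)\prod_{a=1}^{x-1}r(-a)^{-1}=f(1-x)$ and
$f(1-x)\prod_{b=1}^{\nu_x}r(b-x)=f(\nu_x-x+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-hook}]
Write $\gam=(x,y,p)$ and $d:=y-x$, so that $\mu^{(p)}_x=y-1$ and
$\mu^{(p)\prime}_y=x-1$. Put $f_j(t):=uq^{-t}-v_jq^t\in\C(u)$. Then
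\[
f_j(0)=u-v_j,\qquad g(u,v_jq^{2t})=\frac{f_j(t+1)f_j(t-1)}{f_j(t)^2},
\]
so $G_{\mum}(u)$ is the product over $j=1,\dots,m$ of the expressions
\eqref{cut} with $f=f_j$ and $\nu=\mu^{(j)}$. At $u=c(\gam)=v_pq^{2d}$ we have
\begin{equation}\label{fB}
f_j(d+h)=q^dB_{pj}(h),\qquad f_j(d-h)=-q^dB_{jp}(h).
\end{equation}

Adding $\gam$ lengthens column $y$ and row $x$ of the $p$-th diagram by one. By
\eqref{hook}, the ratio $\F_{\lam}^{-1}/\F_{\mum}^{-1}$ thus consists of the
following factors, for each $j=1,\dots,m$ and with $\nu=\mu^{(j)}$. We express
them by \eqref{fB}, at $u=c(\gam)$.
\begin{enumerate}
\item[(a)] For $1\leq a<x$, the hook length $h^{(j)}$ of the node $(a,y,p)$
grows from $h=\nu_a-a-d$ to $h+1$. This gives
\[
\frac{B_{pj}(h+1)}{B_{pj}(h)}=\frac{f_j(\nu_a-a+1)}{f_j(\nu_a-a)} .
\]
\item[(b)] For $1\leq b\leq\nu_x$, the hook length $h^{(p)}$ of the node
$(x,b,j)$ grows from $h=d+\nu'_b-b$ to $h+1$. This gives
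\[
\frac{B_{jp}(h+1)}{B_{jp}(h)}=\frac{f_j(b-\nu'_b-1)}{f_j(b-\nu'_b)} .
\]
\item[(c)] The new node has $h^{(j)}_{\lam}(\gam)=\nu_x-y+1$ if $j\neq p$. This
gives
\[
q^dB_{pj}(\nu_x-y+1)=f_j(\nu_x-x+1).
\]
If $j=p$, it gives $q^{-d}[1]_q=q^{-d}$, whereas
$f_p(\nu_x-x+1)=f_p(d)=q^{-d}(u-c(\gam))$ identically in $u$.
\end{enumerate}
The denominators in (a) and (b) are non-zero, because no factor of
$\F_{\mum}^{-1}$ vanishes. The list reproduces the right-hand sides of
\eqref{cut} factor by factor, except for the single factor $u-c(\gam)$ in (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\lam_k$ be the $m$-partition formed by the first $k$ nodes of $\cT$. We
show by induction on $k$ that the consecutive evaluation $\Psi_k$ of
$\phi_k\cdots\phi_1$ at $u_1=c_1,\dots,u_k=c_k$ is well defined, and that for
every basis vector $e_{\cS}$ of $V$
\begin{equation}\label{ind}
\Psi_k\,e_{\cS}=
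\begin{cases}
\F_{\lam_k}^{-1}\,e_{\cS}&\text{if $1,\dots,k$ occupy the same nodes in $\cS$
as in $\cT$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $k=n$ this is the theorem. The factors $\phi_l$ with $l>k$ do not interfere
with the first $k$ evaluations, since their only denominators are $u_l-u_i$
with $i<l$, and $u_l$ is still free.

For $k=0$ we have $\Psi_0=1$ and $\F_{\varnothing}=1$. Assume \eqref{ind} for
some $k<n$, and apply $\phi_{k+1}(c_1,\dots,c_k,u)\Psi_k$ to $e_{\cS}$. In the
second case of \eqref{ind} the result is $0$. In the first case, by \eqref{JM}
and Proposition~\ref{prop-alg}, it is
\[
\F_{\lam_k}^{-1}\,\frac{G_{\lam_k}(u)}{u-c(\cS|k+1)}\;e_{\cS}.
\]
If $k+1$ occupies the same node in $\cS$ as in $\cT$, this takes the value
$\F_{\lam_{k+1}}^{-1}e_{\cS}$ at $u=c_{k+1}$, by Proposition~\ref{prop-hook}.
If not, it takes the value $0$, because $G_{\lam_k}(c_{k+1})=0$ by the same
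proposition and $c(\cS|k+1)\neq c_{k+1}$ by \eqref{sep}. As $V$ is faithful,
$\phi_{k+1}(c_1,\dots,c_k,u)\Psi_k$ is regular at $u=c_{k+1}$, and its value
$\Psi_{k+1}$ satisfies \eqref{ind} with $k+1$ in place of $k$.
\end{proof}

\begin{Example}
Take $m=2$, $\mum=((1),(1,1))$ and $\gam=(2,1,1)$, so that
$\lam=((1,1),(1,1))$. Cutting both diagrams above the row $x=2$ gives
\[
G_{\mum}(u)=\Bigl(f_1(-1)\,\frac{f_1(1)}{f_1(0)}\Bigr)
\Bigl(f_2(0)\,\frac{f_2(1)}{f_2(0)}\,\frac{f_2(-2)}{f_2(-1)}\Bigr).
\]
Dividing by $u-v_1q^{-2}$ and setting $u=v_1q^{-2}$, we obtain
\[
\Bigl(q\,\frac{[2]_q}{[1]_q}\Bigr)
\Bigl(q^{-1}B_{12}(1)\,\frac{B_{12}(2)}{B_{12}(1)}\,
\frac{B_{21}(1)}{B_{21}(0)}\Bigr)=\frac{\F_{\mum}}{\F_{\lam}} .
\]
The three fractions on the left record the three hook lengths that change, and
the other two factors belong to $\gam$.
\end{Example}

\section{Remarks on the classical limit}\label{sec-lim}

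\noindent\textbf{1.} The value $q^2=1$ can be reached as a limit after the
evaluations, as in \cite[Section~5]{OP}, but cannot be allowed in
Theorem~\ref{thm} itself. For instance, if $q=1$, $m=1$ and $n=2$, then
$\Phi=\sigma_1\sigma_1^{-1}=1$ and $\F_{\lam}=1/2$, so $\F_{\lam}\Phi$ is not
an idempotent.

\medskip
\noindent\textbf{2.} Lemma~\ref{lem-cut} holds for any $f$, so it also gives
the classical coefficient without a limit. Let a partition $\lambda$ be
obtained from $\mu$ by adding a node of content $d$ in row $x$, and take
$f(t)=u-t$. At $u=d$ the fractions in (a) and (b) become $(h+1)/h$, and
\eqref{cut} yields
\[
\frac{u}{u-d}\prod_{(a,b)\in\mu}\Bigl(1-\frac1{(u-b+a)^2}\Bigr)\bigg|_{u=d}
=\frac{\prod_{\alpha\in\lambda}h_\lambda(\alpha)}
{\prod_{\alpha\in\mu}h_\mu(\alpha)},
\]
where $h_\lambda$ and $h_\mu$ denote ordinary hook lengths. This is the
evaluation used in \cite{Mo} for the symmetric group.

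\end{document}
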